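\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem*}{Problem}

\newcommand{\B}{\{0,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\xstar}{x^{\star}}
\newcommand{\Sstar}{S^{\star}}

\title{A One-Lemma Proof of the Optimal Bound\\ for Certifying Monotone Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta and Manoj \cite{GM22} showed that $O(C(f)\cdot\log n)$ queries to a monotone function $f\colon\B^n\to\B$ suffice to find a certificate of size at most $C(f)$ for any given input. We give a simpler proof. The algorithm is a double loop: for $m=1,2,4,\dots$, discard each residue class of coordinates modulo $m$ that can be spared. One short lemma says that at most $C(f)$ classes survive each round, and this bounds both the size of the output and the number of queries.

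The algorithm is deterministic and is not told $C(f)$. The proof uses no binary search, no recursion and no minimal certificates. The same lemma recovers the extension to real-valued functions.
\end{abstract}

\section{Introduction}

How many bits of an input must we reveal in order to pin down the value of a function, and how hard is it to find those bits? The first question leads to \emph{certificate complexity}. The second arises when the function is a black box, such as a trained classifier, and we want a short explanation of one of its answers. We begin with the standard definitions.

\begin{definition}[Certificate]
Let $f\colon\B^n\to\D$ and $x\in\B^n$. A set $K$ of coordinates is a \emph{certificate} for $x$ if $f(y)=f(x)$ whenever $y$ agrees with $x$ on $K$.
\end{definition}

\begin{definition}[Certificate complexity]
The \emph{certificate complexity} $C(f)$ is the least $k$ such that every input has a certificate of size at most $k$.
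\end{definition}

Blanc, Koch, Lange, and Tan \cite{BKLT22} asked how efficiently such a certificate can be found.

\begin{problem*}
Given an input $\xstar$ and an oracle for $f$, find a certificate for $\xstar$ of size at most $C(f)$.
\end{problem*}

For monotone $f\colon\B^n\to\B$, they gave a randomized algorithm with $O(C(f)^8\cdot\log n)$ queries. They also proved that $\Omega(C(f)\cdot\log n)$ queries are needed in the worst case when $C(f)\le n^c$ for a constant $c<1$. Gupta and Manoj \cite{GM22} closed the gap with a deterministic algorithm.

\subsection{Our Results}

We give a simpler proof of the main theorem of \cite{GM22}, in the following explicit form.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given only an input $\xstar$ and query access to a monotone $f\colon\B^n\to\B$, outputs a certificate for $\xstar$ of size at most $C(f)$ and makes at most $2C(f)\lceil\log n\rceil+2$ queries.
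\end{theorem}

The bound is $O(C(f)\cdot\log n)$, apart from the trivial cases of constant $f$ or $n=1$, where it is $2$.

The proof in \cite{GM22} reduces to the case $f(\xstar)=1$, builds the certificate by repeated binary search, and then needs four lemmas: every search has a valid target, the output is a minimal certificate, minimal certificates have size at most $C(f)$, and the loop stops in time. We replace all four by Lemma~\ref{lem:survive}. In particular, the size bound is not a separate argument. It is the last instance of the inequality that counts the queries. The price is a leading constant of $2$, where \cite{GM22} has $1$.

The same lemma also gives the real-valued result of \cite{GM22}, without their auxiliary Boolean functions.

\begin{theorem}\label{thm:real}
There is a deterministic algorithm that, given only an input $\xstar$ and query access to a monotone $f\colon\B^n\to\R$, outputs a certificate for $\xstar$ of size at most $2C(f)$ and makes at most $4C(f)\lceil\log n\rceil+3$ queries.
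\end{theorem}

\subsection{Related Work}

Our contribution is the short proof. Neither the bounds nor the idea of deleting smaller and smaller blocks is new.

Deleting one coordinate at a time is the $n$-query algorithm of Angluin \cite{Ang88}, which goes back to Valiant \cite{Val84}. Each of our rounds is that algorithm with blocks in place of coordinates. Sweeping with blocks of halving size is standard in test-case reduction, as in delta debugging \cite{ZH02} and Ruderman's Lithium \cite{Rud}. As we recall it, the documentation of Lithium also estimates the number of tests in the monotone case. The fact that a certificate meets every block whose flipping changes the value underlies Nisan's comparison of block sensitivity with certificate complexity \cite{Nis91}.

The closest earlier arguments are the following two, both of which predate \cite{BKLT22}. Abasi, Bshouty, and Mazzawi \cite[Lemma~6]{ABM14} find a minterm of a monotone DNF whose terms have at most $r$ variables. They repeatedly cut the current set into $2r$ parts and delete parts greedily, and they finish with a separate stage that deletes single coordinates. Lemma~\ref{lem:survive} is a form of their halving step. Their algorithm must be given $r$, so Theorem~\ref{thm:main} would need a further layer that guesses $C(f)$. Using nested partitions removes both the guessing and the finishing stage.

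Bj\"orklund, Kaski, and Kowalik \cite[Theorem~1]{BKK14} adapt the bisecting algorithm of Du and Hwang \cite{DH93} to extract a witness of size at most $k$ with $2k(\log(n/k)+2)$ queries, without knowing $k$. Our algorithm can be viewed as a stripped-down version of theirs. They keep a queue of blocks, and they count queries by decomposing the execution tree into paths and applying Jensen's inequality. Their result yields the $O(C(f)\cdot\log n)$ bound if the witnesses are taken to be the minimal certificates, once these are shown to have size at most $C(f)$. The same route is open from the recursive algorithms of Junker \cite{Jun04} and of Bradley and Manna \cite{BM07} for finding a minimal set with a monotone property; see \cite{Rod20} for a correctness proof of the former.

Our proof uses none of these results.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation} We write $[n]=\{1,\dots,n\}$ and take logarithms in base $2$. A function $f$ is \emph{monotone} if $f(x)\le f(y)$ whenever $x\le y$ coordinatewise. Fix a monotone $f\colon\B^n\to\B$ and an input $\xstar$, and let $b=f(\xstar)$.
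\begin{itemize}
\item For $S\subseteq[n]$, let $x_S$ be the input that equals $b$ on $S$ and $1-b$ elsewhere.
\item Let $\Sstar=\{i:\xstar_i=b\}$, so that $x_{\Sstar}=\xstar$.
\item A \emph{class modulo $m$} is a set of the form $\{i\in[n]: i\equiv r \pmod m\}$.
\end{itemize}

\begin{definition}[Good set]
A set $S\subseteq[n]$ is \emph{good} if $f(x_S)=f(\xstar)$.
\end{definition}

One query tests whether a set is good. For either value of $b$, monotonicity says that \emph{every superset of a good set is good}. Hence every good $S\subseteq\Sstar$ is a certificate for $\xstar$, because an input that agrees with $\xstar$ on $S$ equals $x_T$ for some $T\supseteq S$.

\section{Our Algorithm for Binary Monotone Functions}

Our task is now to find a good subset of $\Sstar$ with at most $C(f)$ elements.

\subsection{Overview of Our Algorithm}

We start from $\Sstar$ and delete whole classes for as long as the set stays good, doubling the modulus in each round. A class that survives a round must meet a shortest certificate of the input \emph{at which that round ends}, so few classes survive. That certificate appears only in the analysis, and the algorithm never computes it.

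\subsection{Formal Description of Our Algorithm}

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\begin{center}\textbf{Algorithm 1: Certifying a Binary Monotone Function}\end{center}
\begin{enumerate}
\item Query $b=f(\xstar)$ and set $A\gets\Sstar$.
\item For $m=1,2,4,\dots,2^{\lceil\log n\rceil}$, run \emph{round $m$}:
\begin{quote}
For each class $B$ modulo $m$ in turn, if $B$ meets $A$, test whether $A\setminus B$ is good, and if so set $A\gets A\setminus B$.
\end{quote}
\item Output $A$.
\end{enumerate}
\smallskip
\end{minipage}}
\end{center}

\subsection{Analysis}

By construction, $A$ only shrinks and is always a good subset of $\Sstar$. So the output is a certificate for $\xstar$. Both bounds in Theorem~\ref{thm:main} come from the following lemma.

\begin{lemma}\label{lem:survive}
At the end of round $m$, the set $A$ meets at most $C(f)$ classes modulo $m$.
\end{lemma}

\begin{proof}
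Let $K$ be a certificate for the input $x_A$ with $|K|\le C(f)$. At most $C(f)$ classes meet $K$, so it suffices to show that a class $B$ that misses $K$ also misses $A$.

Since $x_{A\setminus B}$ agrees with $x_A$ on $K$, the set $A\setminus B$ is good. When the turn of $B$ came, the algorithm held some $A'\supseteq A$, so $A'\setminus B$ was good too. Thus $B$ either missed $A'$ already or was deleted from it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the last round $m\ge n$, so each class has at most one element, and Lemma~\ref{lem:survive} gives $|A|\le C(f)$. Each class modulo $m$ is the union of two classes modulo $2m$, so the lemma also shows that each of the $\lceil\log n\rceil$ rounds after the first makes at most $2C(f)$ queries. Step~1 and the first round make at most one query each.
\end{proof}

\section{Extension to Real-Valued Functions}

Now let $f\colon\B^n\to\R$ be monotone. We treat the bit $b$ as a parameter and define $x_S$, $\Sstar$ and good sets from it as in Section~\ref{sec:prelim}.

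\subsection{Our Algorithm}

Query $f(\xstar)$. For each $b\in\B$, set $A\gets\Sstar$, run Step~2 of Algorithm~1, and call the result $A_b$. Output $A_0\cup A_1$.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Fix $b$. If $S\subseteq T\subseteq\Sstar$ and $S$ is good, then $x_T$ lies between $x_S$ and $\xstar$, so $T$ is good. The proof of Lemma~\ref{lem:survive} uses monotonicity only through this fact, so it applies word for word. Counting as before, $A_b$ is a good set of size at most $C(f)$, found with at most $2C(f)\lceil\log n\rceil+1$ queries.

Let $y$ agree with $\xstar$ on $A_0\cup A_1$. Then $y$ lies above the input that is $1$ exactly on $A_1$, and below the input that is $0$ exactly on $A_0$. Both of these inputs have value $f(\xstar)$, so $f(y)=f(\xstar)$.
\end{proof}

\end{document}
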